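\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\CR{\mathcal R}
\def\CK{\mathcal K}
\def\fg{\mathfrak g}
\def\fb{\mathfrak b}
\def\fn{\mathfrak n}
\def\ft{\mathfrak t}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\bx{\mathbf x}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title{Uniform bases for free coconvex and inversion arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the uniform bases of Enokizono--Horiguchi--Nagaoka--Tsuchiya from ideal arrangements to all free coconvex arrangements, and in particular to all free inversion arrangements. A single formula works in all Lie types, and we determine exactly the sets of positive roots to which it applies. In types $A,D,E$ we prove that the Weyl group orbit of any system of uniform bases contains a basis for every free coconvex arrangement. This last statement fails in every other type, and it fails in $D_5$ without coconvexity.
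\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about bases for the logarithmic derivation modules of free subarrangements of a Weyl arrangement. Let $\Phi$ be an irreducible root system of rank $n$ with Weyl group $W$. A subset $S\subset\Phi^+$ defines an arrangement $\A_S=\{\ker\alpha\mid\alpha\in S\}$ and a module $D(\A_S)$.

For a lower ideal $I$, the arrangement $\A_I$ is free by Sommers--Tymoczko \cite{ST} and Abe--Barakat--Cuntz--Hoge--Terao \cite{ABCHT}. Building on the bases of \cite{AHMMS} in types $A,B,C,G$, Enokizono, Horiguchi, Nagaoka and Tsuchiya \cite{EHNT} introduced \textbf{uniform bases}. These are derivations $\psi_{i,m}$, independent of $I$, such that $\psi_{1,h_I(1)},\dots,\psi_{n,h_I(n)}$ is a basis of $D(\A_I)$ for every $I$, where $h_I$ is the Hessenberg function of $I$. Their main theorem says that uniform bases exist and satisfy a recursion given by invertible matrices. The matrices are found type by type, with a computer in types $E$ and $F$.

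Freeness is understood well beyond lower ideals. A set $S$ is \textbf{coconvex} if $\Phi^+\setminus S$ is closed under those sums which are roots. Lower ideals and inversion sets of elements of $W$ are coconvex. Slofstra proved that the inversion arrangement of a rationally smooth Schubert variety is free \cite{Sl1}, and he characterized the free coconvex sets and found their exponents \cite{Sl2}. Abe and Tran \cite{AT} introduced the still larger class of free \emph{$2$-locally simple} sets, and showed that it describes the free arrangements between Shi and Catalan. Explicit bases are known for chordal graphic arrangements \cite{SuT}, which covers type $A$, and, in a different direction, for the extended Shi and Catalan arrangements \cite{Su}. We do not know of an earlier formula for bases of free inversion arrangements in general type.

We show that uniform bases extend to all of these sets. Our results are the following.

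\begin{enumerate}
\item In all Lie types, the matrices in the recursion of \cite{EHNT} can be taken to be the inverses of weighted incidence matrices between consecutive levels of the root poset (Theorem~\ref{thm:ideal}).
\item In all Lie types, every free inversion arrangement $\A_S$ has a basis of the form
\[
\psi_{i,h_I(i)}+\sum_{\alpha\in I}c_{i\alpha}\psi_\alpha\qquad(1\le i\le n).
\]
Here $I$ is a lower ideal attached to $S$, the $\psi_\alpha$ belong to the same uniform bases, and the $c_{i\alpha}$ are explicit polynomials which vanish when $S$ is a lower ideal. The same formula yields a basis for every free $2$-locally simple set, and it has polynomial coefficients for no other set (Theorem~\ref{thm:main}).
\item In types $A,D,E$ no correction terms are needed. For \emph{any} uniform bases and any free coconvex set $S$, the module $D(\A_S)$ has a basis
\[
w_1\psi_{1,h_I(1)},\ \dots,\ w_n\psi_{n,h_I(n)},
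\]
where $I$ and $w_1,\dots,w_n\in W$ are read off from the root poset (Theorem~\ref{thm:ADE}).
\end{enumerate}

Statement (3) is false in each of the remaining types, even for inversion sets, and it is false for general free subsets of $D_5$ (Examples~\ref{ex:short} and~\ref{ex:D5}). In types $B$ and $C$ we replace it by a product formula for all free inversion arrangements (Theorem~\ref{thm:B}).

Our method is to realize $D(\A_S)$ by eigenvectors of $\ad(\bx-X)$, where $\bx$ is the generic element of a Cartan subalgebra and $X$ is a principal nilpotent element. The relation between $X$ and exponents goes back to Kostant \cite{K1,K2}. The idea of comparing a coconvex arrangement with an ideal arrangement by Peterson translation is Slofstra's \cite{Sl2}, after Carrell--Kuttler \cite{CK}.

Section~\ref{sec:back} collects the background, and Section~\ref{sec:key} proves a key proposition. We treat lower ideals in Section~\ref{sec:unif} and prove the main theorem in Section~\ref{sec:main}. Sections~\ref{sec:ADE} and~\ref{sec:B} deal with types $A,D,E$ and types $B,C$.

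\section{Ideal arrangements and coconvex sets}\label{sec:back}

In this section we fix notation and recall the results on arrangements which we use. A general reference is \cite{OT}.

Let $\Phi\subset\ft^*$ have simple roots $\alpha_1,\dots,\alpha_n$, with dual basis $\alpha_1^*,\dots,\alpha_n^*$ of $\ft$. Put $\CR=\Sym\ft^*$, let $\fm$ be its graded maximal ideal, and let $\CK$ be its field of fractions. The group $W$ acts diagonally on $\Der\CR=\CR\otimes\ft$. A derivation $\theta$ is \textbf{tangent} to $\alpha$ if $\theta(\alpha)\in\CR\alpha$, and $D(\A_S)$ consists of the derivations tangent to all $\alpha\in S$. We call $S$ \textbf{free} if $D(\A_S)$ is a free module.

By Saito's criterion, $n$ elements of $D(\A_S)$ form a basis if and only if their determinant is a non-zero scalar multiple of $\prod_{\alpha\in S}\alpha$. If $S$ is free, then so is the \textbf{localization} $S\cap P$ for every subspace $P\subset\ft^*$. A set of rank at most two is free. A circuit (a minimal linearly dependent set) with at least four elements is not free.

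In the root poset, $\alpha\lessdot\beta$ holds exactly when $\beta-\alpha$ is simple. As in \cite{EHNT}, we fix an arbitrary decomposition of $\Phi^+$ into $n$ chains
\[
\Phi_i^+=\{\alpha_i=\alpha_{i,1}\lessdot\alpha_{i,2}\lessdot\dots\lessdot\alpha_{i,e_i}\}.
\]
Put $\Lambda_m=\{i\mid e_i\ge m\}$, and put $h_I(i)=|I\cap\Phi_i^+|$ for a lower ideal $I$. Homogeneous derivations $\psi_{i,m}$ of degree $m$, for $0\le m\le e_i$, form \textbf{uniform bases} if $\{\psi_{i,h_I(i)}\}_i$ is a basis of $D(\A_I)$ for every lower ideal $I$. Our second indices and values $h_I(i)$ are smaller by $i$ than those of \cite{EHNT}.

Following \cite{AT}, a set $S$ is \textbf{$2$-locally simple} if, for every plane $P$ such that $\Phi\cap P$ is irreducible of rank two, $S\cap P$ is empty or contains a simple root of $\Phi^+\cap P$. Coconvex sets are $2$-locally simple.

Let $\alpha$ be a simple root. The \textbf{Peterson translate} $\tau_\alpha S$ is obtained by moving the elements of $S$ in each $\alpha$-string of $\Phi^+$ to the bottom of that string. A non-trivial translation lowers the sum of the heights, and a set fixed by all $\tau_\alpha$ is a lower ideal. Hence every $S$ can be translated to a lower ideal.

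\begin{theorem}[{\cite[Propositions 3.4 and 4.4, Corollary 4.3]{Sl2}}]\label{thm:Sl}
Let $S$ be free and coconvex. Assume that $S$ is an inversion set, or that $\Phi$ is not of type $C$ or $F$. Then every iterated Peterson translate of $S$ is free and coconvex.
\end{theorem}

The proof in \cite{Sl2} includes computer checks in rank at most four. We use this theorem only for Theorem~\ref{thm:main}(3) and Theorem~\ref{thm:ADE}.

\section{A key proposition}\label{sec:key}

In this section we relate $D(\A_S)$ to the adjoint representation.

Let $\fg$ be the split real simple Lie algebra with Cartan subalgebra $\ft$ and root system $\Phi$. Let $\fb=\ft\oplus\fn$ be the Borel subalgebra, let $X_i,Y_i$ be Chevalley generators, and put $X=\sum X_i$. For $J\subset\Phi^+$ put $\fn_J=\bigoplus_{\beta\in J}\fg_\beta$. A subscript $\CR$ or $\CK$ denotes extension of scalars. We grade $\fg_\CR$ by polynomial degree plus height. The \textbf{constant term} of an element of $\fg_\CR$ is its image in $\fg_\CR/\fm\fg_\CR=\fg$. Define
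\[
\bx=\sum_i\alpha_i\otimes\alpha_i^*\in\ft_\CR,\qquad T=\ad(\bx-X).
\]
The operator $T$ is homogeneous of degree one. Since $[X,\fb]=\fn$ (\cite{K1}), Nakayama's lemma gives $T\fb_\CR=\fn_\CR$.

As $\bx$ is regular, $\bx-X$ is conjugate to $\bx$ under $\exp\fn_\CK$. So $\fg_\CK$ is the direct sum of $L_0=\ker T$ and the lines $L_\gamma=\ker(T-\gamma)$ for $\gamma\in\Phi$. Moreover $\fn_\CK=\bigoplus_{\gamma>0}L_\gamma$ and $\fb_\CK=L_0\oplus\fn_\CK$. Let $p:\fg_\CK\to\ft_\CK$ be the projection with kernel $\bigoplus_{\gamma\in\Phi}L_\gamma$. It restricts to the usual projection $\fb_\CR\to\ft_\CR=\Der\CR$. For $C\subset\Phi$ we define graded submodules
\[
U_C=\fg_\CR\cap\bigoplus_{\gamma\in C}L_\gamma,\qquad
V_C=\fg_\CR\cap\Big(L_0\oplus\bigoplus_{\gamma\in C}L_\gamma\Big)=T^{-1}U_C.
\]

Let $P_1,\dots,P_n$ be basic invariant polynomials on $\fg$. Their gradients $z_j=\nabla P_j(\bx-X)$ are homogeneous elements of $V_\emptyset$. The constant terms are linearly independent, because $X$ is regular (\cite{K2}). Hence $z_1,\dots,z_n$ is a basis of $V_\emptyset$. Since $P_j(y-X)=P_j(y)$ for $y\in\ft$, the derivation $p(z_j)$ is the gradient of $P_j|_\ft$. It is $W$-invariant, and therefore
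\begin{equation}\label{eq:inv}
p(V_\emptyset)\subset D(\A_{\Phi^+}).
\end{equation}

\begin{lemma}\label{lem:W}
For each $w\in W$ there is a $w$-semilinear bijection $\sigma_w$ of $\fg_\CR$ which preserves degrees and constant terms, and which satisfies $\sigma_wU_C=U_{wC}$, $\sigma_wV_C=V_{wC}$ and $p\sigma_w=wp$.
\end{lemma}

\begin{proof}
By composition it suffices to treat a simple reflection $s_i$. Put
\[
\sigma=\exp(\alpha_i\ad Y_i)\circ(s_i\otimes1).
\]
This map preserves brackets, degrees and constant terms. For $a\in\CR$ and $y\in\ft_\CR$ we have the familiar identity
\[
\exp(a\ad Y_i)(y-X)=y-X+a\alpha_i^\vee+a(\alpha_i(y)+a)Y_i.
\]
Taking $a=\alpha_i$ and $y=(s_i\otimes1)\bx=\bx-\alpha_i\otimes\alpha_i^\vee$, we find that $\sigma$ fixes $\bx-X$. Hence $\sigma$ commutes with $T$, carries $L_\gamma$ to $L_{s_i\gamma}$, and fixes each $z_j$. The semilinear maps $p\sigma$ and $s_ip$ vanish on the lines $L_\gamma$ and agree on the $z_j$, so they are equal.
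\end{proof}

From now on $S\subset\Phi^+$, and we write
\[
C=\Phi^+\setminus S,\qquad Q_C=\fn_\CR/U_C.
\]

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $V_C/U_C\cong p(V_C)\subset D(\A_S)$.
\item $p(V_C)_\fp=p(V_{C\cap\fp})_\fp$ for every prime ideal $\fp$ of $\CR$.
\item $\Der\CR/p(V_C)\cong Q_C/TQ_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $p$ on $V_C$ is $U_C$. For $C'\subset C$, the operator $\prod_{\gamma\in C\setminus C'}(\gamma-T)$ maps $V_C$ into $V_{C'}$, and it multiplies the image under $p$ by $\prod_{\gamma\in C\setminus C'}\gamma$. The choice $C'=\emptyset$ and \eqref{eq:inv} give (1). The choice $C'=C\cap\fp$ gives (2). Finally, $\Der\CR/p(V_C)=\fb_\CR/(V_C+\fn_\CR)$, and $T$ induces an isomorphism $\fb_\CR/V_C\cong Q_C$. This gives (3).
\end{proof}

Let $U_C(0)\subset\fn$ be the space of constant terms of $U_C$. Homogeneous elements with linearly independent constant terms extend to a basis of $\fn_\CR$. Hence $\dim U_C(0)\le|C|$, and equality holds if and only if $U_C$ is a direct summand of $\fn_\CR$, that is, $Q_C$ is free. In this case we call $C$ \textbf{split}. For example, if $S$ is a lower ideal, then $U_C=\CR\otimes\fn_C$ and $C$ is split.

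\begin{proposition}\label{prop:key}
Assume that $C$ is split. Then $S$ is free and $D(\A_S)=p(V_C)$. For homogeneous $y_1,\dots,y_n\in V_C$, the derivations $p(y_i)$ form a basis of $D(\A_S)$ if and only if the constant terms of the $y_i$ give a basis of
\[
\{y\in\fb\mid[X,y]\in U_C(0)\}/U_C(0).
\]
\end{proposition}

\begin{proof}
In the exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow V_C/U_C\longrightarrow\fb_\CR/U_C\xrightarrow{\ T\ }Q_C\longrightarrow0
\end{equation}
the last two terms are free. So the sequence splits and $p(V_C)$ is free of rank $n$. By Lemma~\ref{lem:basic}(3), the determinant of a basis of $p(V_C)$ generates the zeroth Fitting ideal of $Q_C/TQ_C$. This ideal is generated by $\det(T|_{Q_C})=\prod_{\alpha\in S}\alpha$. Saito's criterion gives $p(V_C)=D(\A_S)$. The last assertion follows by reducing \eqref{eq:exact} modulo $\fm$.
\end{proof}

\section{Uniform bases}\label{sec:unif}

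In this section we give a formula for uniform bases which does not depend on the Lie type.

Choose signs $\epsilon_i=\pm1$ which are opposite at adjacent nodes of the Dynkin diagram. For positive roots $\alpha$ and $\beta=\alpha+\alpha_i$ put
\[
N(\alpha,\beta)=1+\max\{q\ge0\mid\alpha-q\alpha_i\in\Phi\},
\]
and put $N(\alpha,\beta)=0$ if $\beta$ does not cover $\alpha$. Lusztig's canonical basis of the adjoint representation provides root vectors $v_\alpha$ such that
\[
v_{\alpha_i}=\epsilon_iX_i,\qquad [X,v_\alpha]=\sum_\beta N(\alpha,\beta)v_\beta\quad(\alpha\in\Phi^+);
\]
see \cite[Sections 3 and 5]{G}. For $m\ge1$ we define a square matrix $M_m$, indexed by $\Lambda_m$, by
\[
M_m(i,j)=\begin{cases}N(\alpha_{i,m},\alpha_{j,m+1})&\text{if }j\in\Lambda_{m+1},\\ \delta_{ij}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:minor}
Every principal minor of $M_m$ is positive.
\end{lemma}

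\begin{proof}
The entries are non-negative and the diagonal entries are positive. So it suffices to show that a cycle $(j_1\,\cdots\,j_k)$ with $k\ge2$ and $M_m(j_r,j_{r+1})\ne0$ for all $r\in\mathbb Z/k$ has odd length.

All $j_r$ lie in $\Lambda_{m+1}$. Put $a_r=\alpha_{j_r,m}$ and $b_r=\alpha_{j_r,m+1}$. Then $\mu_r=b_r-a_r$ and $\nu_r=b_{r+1}-a_r$ are simple roots. Positive roots of equal height have pairwise non-positive inner products, so they are linearly independent. Hence the vectors $\nu_r-\mu_r=b_{r+1}-b_r$ have sum zero, and no non-empty proper subfamily has sum zero. This means that the arrows $\mu_r\to\nu_r$ form one directed cycle through $k$ distinct simple roots. The same holds for the arrows $\mu_{r+1}\to\nu_r$, because $\nu_r-\mu_{r+1}=a_{r+1}-a_r$.

Thus the maps $\mu_r\mapsto\mu_{r+1}$ and $\mu_{r+1}\mapsto\nu_r$ are $k$-cycles on $\{\mu_1,\dots,\mu_k\}$, and so is their composite. A product of two $k$-cycles is an even permutation, so $k$ is odd.
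\end{proof}

\begin{theorem}\label{thm:ideal}
The derivations defined by
\begin{equation}\label{eq:rec}
\psi_{i,0}=\epsilon_i\alpha_i^*,\qquad
[\psi_{i,m}]_{i\in\Lambda_m}=M_m^{-1}[\alpha_{i,m}\psi_{i,m-1}]_{i\in\Lambda_m}
\end{equation}
form uniform bases.
\end{theorem}

We prove a more general statement. Write $v_{i,m}=v_{\alpha_{i,m}}$, and let $Z$ be the vector space on new symbols $v_{i,e_i+1}$ of degree $e_i+1$. Define $\widehat T:\fb_\CR\to\fn_\CR\oplus Z_\CR$ by
\[
\widehat T\alpha_i^*=\epsilon_iv_{i,1},\qquad
\widehat Tv_{i,m}=\alpha_{i,m}v_{i,m}-\sum_{j\in\Lambda_m}M_m(i,j)v_{j,m+1}.
\]
Its first component is $T$. It is an isomorphism modulo $\fm$ by Lemma~\ref{lem:minor}, hence an isomorphism. Put $\Psi=p\widehat T^{-1}$. Applying $\Psi$ to the two formulas above and comparing with \eqref{eq:rec}, we get $\Psi(v_{i,m+1})=\psi_{i,m}$. Since $\widehat TV_C=U_C\oplus Z_\CR$, we also have
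\begin{equation}\label{eq:pres}
p(V_C)=\Psi(U_C\oplus Z_\CR)\cong(U_C\oplus Z_\CR)/\widehat TU_C.
\end{equation}

\begin{proposition}\label{prop:select}
Assume that $C$ is split and that $U_C(0)=\fn_{\Phi^+\setminus I}$ for a lower ideal $I$. Let $u_i\in U_C\oplus Z_\CR$ be homogeneous with constant term $v_{i,h_I(i)+1}$. Then $\Psi(u_1),\dots,\Psi(u_n)$ is a basis of $D(\A_S)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:key} and \eqref{eq:pres}, the space $D(\A_S)/\fm D(\A_S)$ has generators $v_{j,m+1}$ for $h_I(j)\le m\le e_j$, and relations
\[
\sum_jM_m(i,j)v_{j,m+1}=0\qquad(i\in\Lambda_m,\ h_I(i)<m).
\]
The principal minor of $M_m$ on $\{i\in\Lambda_m\mid h_I(i)<m\}$ is non-zero. So the relations eliminate exactly the generators with $h_I(j)<m$, and those with $h_I(j)=m$ form a basis. Nakayama's lemma completes the proof.
\end{proof}

Theorem~\ref{thm:ideal} is the case $S=I$ and $u_i=v_{i,h_I(i)+1}$.

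\begin{remark}
A condition on principal minors is really needed, and one should be added to \cite[Proposition 3.4]{EHNT}, which asks only that the matrices be invertible. In type $A_2$ with $e_1=2$, take $\psi_{i,0}=\alpha_i^*$ and
\[
\psi_{1,1}=\alpha_2\alpha_2^*,\qquad\psi_{2,1}=\alpha_1\alpha_1^*+\alpha_2\alpha_2^*,\qquad\psi_{1,2}=(\alpha_1+\alpha_2)\psi_{1,1}.
\]
The hypotheses of that proposition hold, but $I=\{\alpha_1\}$ selects the dependent pair $\psi_{1,1},\psi_{2,0}$. Theorem~\ref{thm:ideal} does not use that proposition, and it confirms the existence theorem \cite[Theorem 4.1]{EHNT} for every decomposition.
\end{remark}

\section{Main theorem}\label{sec:main}

In this section we extend the bases \eqref{eq:rec} beyond lower ideals. For $\beta=\alpha_{i,m+1}$ we write $\psi_\beta=\psi_{i,m}=\Psi(v_\beta)$. For $\gamma,\beta\in\Phi^+$ put
\[
\Gamma(\gamma,\beta)=\sum_{\gamma=\gamma_0\lessdot\gamma_1\lessdot\dots\lessdot\gamma_k=\beta}\ \prod_{r=1}^k\frac{N(\gamma_{r-1},\gamma_r)}{\gamma_r-\gamma}\ \in\CK .
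\]
This unitriangular matrix does not depend on $S$. Let $\Gamma[C,J]$ be its submatrix with rows $C$ and columns $J$.

Given $S$, choose $J\subset\Phi^+$ with $|J|=|C|$ and $\det\Gamma[C,J]\ne0$, such that $\sum_{\beta\in J}\height(\beta)$ is as large as possible. Put $I=\Phi^+\setminus J$ and
\begin{equation}\label{eq:formula}
(c_{\beta\alpha})=\Gamma[C,J]^{-1}\Gamma[C,I],\qquad
\psi^S_\beta=\psi_\beta+\sum_{\alpha\in I}c_{\beta\alpha}\psi_\alpha\quad(\beta\in J).
\end{equation}
We also write $\psi^S_{i,m}=\psi^S_\beta$ if $\beta=\alpha_{i,m+1}\in J$, and $\psi^S_{i,e_i}=\psi_{i,e_i}$.

\begin{theorem}\label{thm:main}
Let $\Phi$ be of any type and let $S\subset\Phi^+$.
\begin{enumerate}
\item All $c_{\beta\alpha}$ are polynomials if and only if $S$ is free and $2$-locally simple.
\item In this case the $\psi^S_\beta$ for $\beta\in J$, together with $\psi_{1,e_1},\dots,\psi_{n,e_n}$, generate $D(\A_S)$, and $n$ of them form a basis. The exponents are the dual partition of the height distribution of $I$.
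\item Let $S$ be a lower ideal, a free inversion set, or a free coconvex set in a type other than $C$ and $F$. Then $J$ is unique, $I$ is a lower ideal, and
\[
\psi^S_{1,h_I(1)},\ \dots,\ \psi^S_{n,h_I(n)}
\]
is a basis of $D(\A_S)$. If $S$ is a lower ideal, then $I=S$ and all $c_{\beta\alpha}$ vanish.
\end{enumerate}
\end{theorem}

The main work is to decide when $C$ is split. We begin with rank two.

\begin{lemma}\label{lem:two}
Let $\Phi'$ be the subsystem generated by at most two simple roots, and let $S\subset\Phi'^+$. Then $C=\Phi^+\setminus S$ is split if and only if $S$ is empty or contains a simple root.
\end{lemma}

\begin{proof}
We may assume that $\Phi'$ is irreducible with simple roots $\alpha_1,\alpha_2$, since otherwise $S$ is a lower ideal. We may also assume $S\neq\emptyset$. Identify $\fn'=\fn_{\Phi'^+}$ with $\fn/\fn_{\Phi^+\setminus\Phi'}$, on which $T$ acts as $\ad(\bx-X_1-X_2)$. If $U$ is the image of $U_C$ in $\fn'_\CR$, then $Q_C=\fn'_\CR/U$.

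Suppose that $\alpha_1\in S$. The roots in $\Phi'^+\setminus\{\alpha_1\}$ form a chain. So their root vectors span a cyclic $\CR[T]$-module $\CR[T]/\prod_{\gamma\ne\alpha_1}(T-\gamma)$, generated by $v_{\alpha_2}$. The module $U$ is the submodule generated by the monic polynomial $\prod_{\gamma\in S\setminus\{\alpha_1\}}(T-\gamma)$. Hence $Q_C$ is free.

Suppose that $\alpha_1,\alpha_2\in C$ and that $C$ is split, so that $U$ is a vector subbundle over $\ft$. Take $y\in\ft$ with $\alpha_1(y)=\alpha_2(y)=t\ne0$. There $T$ is diagonalizable on $\fn'$, because $y-X_1-X_2$ is conjugate to $y$. So $T-t$ has a kernel of dimension at least two on the fibre of $U$ at $y$. Letting $y\to0$, we see that $U(0)$ contains the two-dimensional centralizer of $X_1+X_2$ in $\fn'$.

The degree one part of $\fn'_\CR$ consists of constants, so $X_1+X_2\in U$. Then $U$ also contains $T(X_1+X_2)=\alpha_1X_1+\alpha_2X_2$. As $Q_C$ is torsion-free, $X_1,X_2\in U$. These generate $\fn'_\CR$ over $\CR[T]$, which contradicts $S\ne\emptyset$.
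\end{proof}

\begin{proposition}\label{prop:split}
The set $C$ is split if and only if $S$ is free and $2$-locally simple.
\end{proposition}

\begin{proof}
Put $G_S=D(\A_S)/p(V_C)$. Lemma~\ref{lem:basic} gives an exact sequence
\begin{equation}\label{eq:G}
0\longrightarrow G_S\longrightarrow Q_C/TQ_C\longrightarrow\Der\CR/D(\A_S)\longrightarrow0.
\end{equation}
Decomposing $\CK\otimes Q_C$ into eigenspaces and clearing denominators, we obtain an embedding of $\CR[T]$-modules
\begin{equation}\label{eq:embed}
Q_C\subset\bigoplus_{\alpha\in S}\CR[T]/(T-\alpha).
\end{equation}
In particular $T$ is injective on $Q_C$.

\smallskip\noindent
\textit{Claim 1. The set $C$ is split if and only if $S$ is free and $G_S=0$.}

One direction is Proposition~\ref{prop:key}. If $S$ is free and $G_S=0$, then $Q_C/TQ_C$ has depth at least $n-1$ by \eqref{eq:G}. So $Q_C$ has depth at least $n$ at $(\fm,T)$. Since $T$ is nilpotent modulo $\fm$, this is also its depth at $\fm$. Hence $Q_C$ is a free $\CR$-module.

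\smallskip\noindent
\textit{Claim 2. The set $S$ is $2$-locally simple if and only if $(G_S)_\fp=0$ for all primes $\fp$ of height at most two.}

For such a prime, $\Phi\cap\fp$ is a parabolic subsystem of rank at most two. Choose $w$ such that $w(\Phi^+\cap\fp)=\Phi'^+$ is as in Lemma~\ref{lem:two}, and put $S'=w(S\cap\fp)$. By Lemma~\ref{lem:basic}(2),
\[
(G_S)_\fp=D(\A_{S\cap\fp})_\fp/p(V_{C\cap\fp})_\fp .
\]
So by Lemma~\ref{lem:W}, $w$ identifies $(G_S)_\fp$ with $(G_{S'})_{w\fp}$. If $S$ is $2$-locally simple, then $G_{S'}=0$ by Lemma~\ref{lem:two} and Claim~1.

Conversely, let $\fp$ be generated by two independent roots and suppose that $(G_S)_\fp=0$. Say $w\fp=(\alpha_1,\alpha_2)$. The matrix of $T$ on $\fb/\fn_{\Phi^+\setminus\Phi'}$ has entries in $\R[\alpha_1,\alpha_2]$. Hence $G_{S'}$ is extended from a graded module over this ring, and its vanishing at $w\fp$ forces $G_{S'}=0$. As $S'$ is free, Claim~1 and Lemma~\ref{lem:two} show that $S'$ is empty or contains a simple root. This proves Claim~2.

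\smallskip

It remains to prove that $G_S=0$ when $S$ is free and $2$-locally simple. We use a depth argument in the style of Hironaka's lemma. Suppose that $\fp$ is a minimal prime in the support of $G_S$. It has height at least three by Claim~2. Let $Q\subset Q'$ be the localization of \eqref{eq:embed} at $(\fp,T)$, and let $H^i$ denote local cohomology at the maximal ideal.

Each summand of $Q'$ is zero or has depth at least three. Hence $H^0(Q)=0$, and $H^1(Q)\cong H^0(Q'/Q)$ has finite length. After localization, the first term of \eqref{eq:G} has finite length. The last term has projective dimension at most one over $\CR_\fp$, and so depth at least two. Therefore $H^1(Q/TQ)=0$, and we get an exact sequence
\[
0\longrightarrow H^0(Q/TQ)\longrightarrow H^1(Q)\xrightarrow{\ T\ }H^1(Q)\longrightarrow0.
\]
Comparing lengths gives $H^0(Q/TQ)=0$. But this module contains $(G_S)_\fp\ne0$, a contradiction.
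\end{proof}

\begin{lemma}\label{lem:fibre}
Let $C'=\Phi^+\setminus\tau_{\alpha_i}S$. If $C$ and $C'$ are split, then $U_C(0)=U_{C'}(0)$.
\end{lemma}

\begin{proof}
Let $y$ be a general point of $\ker\alpha_i$. No other positive root vanishes at $y$, so $y-X$ is conjugate to $y-X_i$ under $\exp\fn$. Hence $\ad(y-X)$ has one Jordan block on $\fn$ for each $\alpha_i$-string, and different blocks have different eigenvalues. An invariant subspace is therefore determined by its characteristic polynomial. The fibres of $U_C$ and $U_{C'}$ at $y$ have the same characteristic polynomial, so they are equal. By continuity the fibres at $0$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $(\beta-\gamma)\Gamma(\gamma,\beta)=\sum_\alpha\Gamma(\gamma,\alpha)N(\alpha,\beta)$, so $\sum_\beta\Gamma(\gamma,\beta)v_\beta$ spans $L_\gamma$. Hence the homogeneous vectors
\[
u_\beta=v_\beta+\sum_{\alpha\in I}c_{\beta\alpha}v_\alpha\qquad(\beta\in J)
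\]
form a basis of $\CK\otimes U_C$, and $\Psi(u_\beta)=\psi^S_\beta$.

(1) If all $c_{\beta\alpha}$ are polynomials, then the $u_\beta$ span a direct summand of $\fn_\CR$, which must be $U_C$. Conversely, let $C$ be split, and take a homogeneous basis of $U_C$ whose degrees have sum $d$. Its maximal minors are proportional over $\CK$ to those of $\Gamma[C,\Phi^+]$. The minor on a set of columns $J'$ is a polynomial of degree $d-\sum_{\beta\in J'}\height(\beta)$, and some minor is a non-zero constant. By the choice of $J$, the minor on $J$ is a non-zero constant. So all $c_{\beta\alpha}$ are polynomials by Cramer's rule. Now apply Proposition~\ref{prop:split}.

(2) Generation follows from Proposition~\ref{prop:key} and \eqref{eq:pres}, and a homogeneous generating set of a graded free module contains a basis. Let $\lambda_m$ be the number of roots of height $m$ in $I$, with $\lambda_0=n$. The $v_\alpha$ with $\alpha\in I$ give a basis of $Q_C$. So by \eqref{eq:exact} the exponent $m$ occurs $\lambda_m-\lambda_{m+1}$ times.

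(3) Translate $S$ to a lower ideal $I_0$. By Theorem~\ref{thm:Sl} and Proposition~\ref{prop:split}, all the complements along the way are split. Lemma~\ref{lem:fibre} gives $U_C(0)=\fn_{\Phi^+\setminus I_0}$. Then $\Phi^+\setminus I_0$ is the only set of columns whose minor is a non-zero constant, so $I=I_0$. The constant term of $u_\beta$ is $v_\beta$, and Proposition~\ref{prop:select} gives the basis. If $S$ is a lower ideal, then $I_0=S$ and $u_\beta=v_\beta$.
\end{proof}

\begin{example}
In type $A_3$ let $S=\Phi^+\setminus\{\alpha_2\}$, the inversion set of the singular permutation $4231$. Then $J$ consists of the highest root $\tilde\alpha$. With $\alpha_i=x_i-x_{i+1}$ and $\epsilon_1=1$, formula \eqref{eq:formula} gives
\[
\psi^S_{\tilde\alpha}=\psi_{\tilde\alpha}+\alpha_3\psi_{\alpha_1+\alpha_2}+\alpha_1\psi_{\alpha_2+\alpha_3}+\alpha_1\alpha_3\psi_{\alpha_2}=(x_2-x_1)(x_2-x_4)\partial_2.
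\]
This is a $W$-translate of $\psi_{\tilde\alpha}=(x_1-x_2)(x_1-x_3)\partial_1$.
\end{example}

\section{Uniform bases for types $A$, $D$, $E$}\label{sec:ADE}

In this section we show that translates of uniform bases suffice in the simply-laced types. We normalize $(\alpha,\alpha)=2$, and we put $F_\beta=\{\gamma\in\Phi^+\mid\gamma\succeq\beta\}$.

\begin{theorem}\label{thm:ADE}
Let $\Phi$ be of type $A$, $D$ or $E$, let $\{\psi_{i,m}\}$ be arbitrary uniform bases, and let $S$ be free and coconvex. Then
\[
I=\{\beta\in\Phi^+\mid wF_\beta\not\subset\Phi^+\setminus S\text{ for all }w\in W\}
\]
is a lower ideal. If $h_I(i)<e_i$, choose any $w_i\in W$ with $w_iF_{\beta_i}\subset\Phi^+\setminus S$, where $\beta_i=\alpha_{i,h_I(i)+1}$. Otherwise put $w_i=1$. Then
\[
w_1\psi_{1,h_I(1)},\ \dots,\ w_n\psi_{n,h_I(n)}
\]
is a basis of $D(\A_S)$.
\end{theorem}

We need two lemmas, in which $\Phi$ is simply laced.

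\begin{lemma}\label{lem:pair}
Let $F=wF_\beta$ and let $\delta,\delta'\in F$ be orthogonal. Assume that $(\alpha,\delta)=(\alpha,\delta')=1$ for some root $\alpha\notin F$. Then $F$ contains another pair $\{\eta,\eta'\}$ with $\eta+\eta'=\delta+\delta'$.
\end{lemma}

\begin{proof}
We may assume that $w=1$. The orbit of $v_\beta$ under $\exp\fn$ spans $\fn_F$. So a general element $y=\sum_{\gamma\in F}y_\gamma v_\gamma$ of the orbit has all $y_\gamma\ne0$. We have $[y,[y,z]]=0$ whenever $z$ is orthogonal to $y$ for the Killing form, since this holds for $y=v_\beta$.

Take $0\ne z\in\fg_{-\alpha}$, which is orthogonal to $y$ because $\alpha\notin F$. The component of weight $\delta+\delta'-\alpha$ gives
\[
\sum_{\eta,\eta'\in F,\ \eta+\eta'=\delta+\delta'}y_\eta y_{\eta'}[v_\eta,[v_{\eta'},z]]=0.
\]
The terms for $(\delta,\delta')$ and $(\delta',\delta)$ are equal, as $v_\delta$ and $v_{\delta'}$ commute. They are non-zero, as $(\delta',-\alpha)=(\delta,\delta'-\alpha)=-1$. Hence the sum has another term.
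\end{proof}

\begin{lemma}\label{lem:lift}
Let $S$ be free and coconvex, let $\alpha$ be simple, and put $C'=\Phi^+\setminus\tau_\alpha S$. If $F=wF_\beta\subset C'$, then $F\subset C$ or $s_\alpha F\subset C$.
\end{lemma}

\begin{proof}
If $\alpha\in C$ then $C'=C$. So let $\alpha\in S$, which gives $\alpha\notin F$. Let $\gamma\in C'$ satisfy $(\gamma,\alpha)=1$. We call $\gamma$ \emph{low}, \emph{high} or \emph{full} according as $C\cap\{\gamma-\alpha,\gamma\}$ is $\{\gamma-\alpha\}$, $\{\gamma\}$ or the whole pair. For every other $\gamma\in C'$, both $\gamma$ and $s_\alpha\gamma$ lie in $C$. Thus it suffices to show that $F$ cannot contain both a low root $\delta$ and a high root $\delta'$.

We first show that no low root $\delta$ and high root $\delta'$ satisfy $(\delta,\delta')=1$. Otherwise $\alpha,\delta,\delta'$ span a subsystem of type $A_3$, with
\[
\delta',\ \delta-\alpha\in C,\qquad\alpha,\ \delta,\ \delta'-\alpha\in S.
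\]
If $\delta-\delta'$ were in $C$, then so would be $\delta$. If $\delta'-\delta$ were in $C$, then so would be $\delta'-\alpha$. Hence the localization of $S$ is $\{\alpha,\delta,\delta'-\alpha,\delta-\delta'\}$, up to signs. This is a circuit, contrary to freeness.

Now let $\delta,\delta'\in F$ be low and high. If $(\delta,\delta')=-1$, then $\delta+\delta'$ is a root whose inner product with $\alpha$ is $2$. It then equals $\alpha$, which is impossible as $\alpha$ is simple. So $(\delta,\delta')=0$, and Lemma~\ref{lem:pair} gives $\eta,\eta'\in F$. They are orthogonal, and each has inner product $1$ with $\delta$, $\delta'$ and $\alpha$. By the previous paragraph both are full.

These inner products show that there are orthonormal vectors $u_1,\dots,u_4$ with
\[
\alpha=u_1-u_2,\quad\delta=u_1-u_3,\quad\delta'=u_1+u_3,\quad\{\eta,\eta'\}=\{u_1\pm u_4\}.
\]
The roots in their span form the system $\{\pm u_i\pm u_j\}$ of type $D_4$. The set $C$ contains the seven roots
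\[
u_2-u_3,\quad u_1+u_3,\quad u_1\pm u_4,\quad u_2\pm u_4,\quad u_1+u_2=(u_1+u_4)+(u_2-u_4),
\]
and $S$ contains $u_1-u_2$, $u_1-u_3$ and $u_2+u_3$. A root $u_3\pm u_4$ in $C$ would put $u_2+u_3$ in $C$. A root $-u_3\pm u_4$ in $C$ would put $u_1-u_3$ in $C$. Hence the localization of $S$ is, up to signs,
\[
\{u_1-u_2,\ u_1-u_3,\ u_2+u_3,\ u_3+u_4,\ u_3-u_4\}.
\]
This is again a circuit, contrary to freeness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ADE}]
Put $J=\Phi^+\setminus I$. If $wF_\beta\subset C$, then $\sigma_wv_\beta\in U_{wF_\beta}\subset U_C$, and this element has constant term $v_\beta$. Hence $\fn_J\subset U_C(0)$ and $|J|\le|C|$.

Translate $S$ to a lower ideal $I_0$. All the intermediate sets are free and coconvex by Theorem~\ref{thm:Sl}. For $\beta\notin I_0$ we have $F_\beta\subset\Phi^+\setminus I_0$. Applying Lemma~\ref{lem:lift} backwards along the sequence gives $\beta\in J$. Since $|\Phi^+\setminus I_0|=|C|$, we conclude that $I=I_0$, that $C$ is split, and that $U_C(0)=\fn_J=U_J(0)$.

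Put $F_i=F_{\beta_i}$ if $h_I(i)<e_i$, and $F_i=\emptyset$ otherwise. The Hessenberg function of the lower ideal $\Phi^+\setminus F_i$ takes the value $h_I(i)$ at $i$. So $\psi_{i,h_I(i)}\in D(\A_{\Phi^+\setminus F_i})$, and we can write $\psi_{i,h_I(i)}=p(y_i)$ with $y_i\in V_{F_i}\subset V_J$ homogeneous.

The $p(y_i)$ form a basis of $D(\A_I)$, so the constant terms of the $y_i$ satisfy the condition of Proposition~\ref{prop:key} for $J$. The elements $\sigma_{w_i}y_i\in V_C$ have the same constant terms, and the condition for $C$ is the same as that for $J$. Therefore the derivations $p(\sigma_{w_i}y_i)=w_i\psi_{i,h_I(i)}$ form a basis of $D(\A_S)$.
\end{proof}

Neither the hypothesis on the type nor coconvexity can be removed.

\begin{example}\label{ex:short}
Let $\Phi$ have two root lengths, let $\alpha$ be a short simple root, and let $S$ be the inversion set $\Phi^+\setminus\{\alpha\}$. Then $\A_S$ is a translate of the ideal arrangement of $\Phi^\vee$ which omits only the highest root. By Theorem~\ref{thm:ideal}, it has a basis consisting of $n-1$ elements of $D(\A_{\Phi^+})$ and one element of degree $h-2$, where $h$ is the Coxeter number.

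Suppose that it has a basis of translates of uniform bases for $\Phi$. One member $w\psi_{i,m}$ is not tangent to $\alpha$. Then $h-2\le m<e_i$, so $\alpha_{i,m+1}$ is the highest root. But then $\psi_{i,m}$ is tangent to every short root, and so is $w\psi_{i,m}$. This is a contradiction.
\end{example}

\begin{example}\label{ex:D5}
In type $D_5$ let $S$ consist of the twelve roots
\[
x_i\pm x_j\ (i<j\le3),\quad x_i-x_4\ (i\le3),\quad x_1-x_5,\quad x_2-x_5,\quad x_3+x_5.
\]
The arrangement $\A_S$ is supersolvable with exponents $(1,2,3,3,3)$, as one sees by adding $x_4$ and then $x_5$ to $D_3$. Put
\[
g_\pm(t)=t^2-(x_1+x_2\pm x_3)t+x_1x_2\pm(x_1+x_2)x_3.
\]
Modulo multiples of the Euler derivation, the degree two part of $D(\A_S)$ is spanned by
\[
\theta=x_2x_3\partial_1+x_1x_3\partial_2+x_1x_2\partial_3+g_+(x_4)\partial_4-g_-(x_5)\partial_5.
\]
It is tangent to none of the other eight positive roots. For $x_4\pm x_5$ this is seen by setting $x_4=x_5=0$, and for the rest by setting two of $x_1,x_2,x_3$ to zero. On the other hand $|F_\beta|\le7$ for each root $\beta$ of height three. So every $w\psi_{i,2}$ is tangent to at least $13$ of the $20$ positive roots. Hence no basis of $D(\A_S)$ consists of translates of uniform bases.
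\end{example}

\section{Uniform bases for types $B$ and $C$}\label{sec:B}

In this section we give a substitute for Theorem~\ref{thm:ADE} in the remaining classical types. Types $B_n$ and $C_n$ have the same inversion arrangements, and we take $\Phi=B_n$. Put $\Omega=\{0,\pm x_1,\dots,\pm x_n\}$. The roots are the sums $a+b$ with $a,b\in\Omega$ and $a\ne\pm b$.

\begin{theorem}\label{thm:B}
Let $S$ be a free coconvex set of type $B_n$. Then there is a signed permutation $z_1,\dots,z_n$ of $x_1,\dots,x_n$ such that
\[
\theta_i=\sum_{j\le i}\ \prod_{t\in\Omega_i}(z_j-t)\,\frac{\partial}{\partial z_j}\qquad(1\le i\le n)
\]
is a basis of $D(\A_S)$, where $\Omega_i=\{t\in\{0,\pm z_{i+1},\dots,\pm z_n\}\mid\ker(z_i-t)\in\A_S\}$.
\end{theorem}

For lower ideals, with $z_i=x_i$, this is the formula of \cite{AHMMS}. We regard $C$ as a graph on $\Omega$, in which $a$ and $b$ are adjacent if $a+b\in C$. The next lemma says that it is a threshold graph; compare \cite{ER}.

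\begin{lemma}\label{lem:threshold}
If $S$ is free and coconvex, there are no distinct $a,b,c,d\in\Omega$ with $a+b,\,c+d\in C$ and $a+c,\,b+d\notin C$.
\end{lemma}

\begin{proof}
Suppose that there are. If $a+c=0$, then $b+d=(a+b)+(c+d)\in C$. So $a+c\ne0$, and likewise $b+d\ne0$. If $d=-a$ and $c=-b$, then $C$ contains opposite roots. If $d=-a$ and $c=0$, then adding $-a$ twice to $a+b$ gives $b+d\in C$. Up to symmetry we may therefore assume that $a,b,c$ are linearly independent, and that $d$ is independent of them, or $d=0$, or $d=-a$.

If $C$ contained a root proportional to $a-d$ or $b-c$, then adding it once or twice to $a+b$ or $c+d$ would put $a+c$ or $b+d$ in $C$. If $C$ contained $-(a+c)$ or $-(b+d)$, it would contain $\pm(b-c)$. So $\A_S$ contains the hyperplanes of $a-d$, $b-c$, $a+c$ and $b+d$, which form a circuit of rank three.

Consider the localization at their span. It omits $a+b$ and $c+d$, and when $d=-a$ it also omits their sum $b+c$. Hence at most three of its hyperplanes contain a given flat of codimension two. Let $k$ be the number of its hyperplanes and $r$ the number of triple flats. Its characteristic polynomial has the exponents $1,d_2,d_3$ as roots, which gives $r=\binom{d_2}2+\binom{d_3}2$. Thus $r\ge1,2,4,6$ for $k=4,5,6,7$ respectively. Each case violates this bound.

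\smallskip\noindent
\textit{Case 1.} If $d$ is independent, then $k=4$ and $r=0$.

\noindent
\textit{Case 2.} If $d=0$, the other hyperplanes are among $a-b$, $a-c$ and $b+c$. The possible triples are $\{a,b,a-b\}$, $\{a,a\pm c\}$, $\{b,b\pm c\}$, $\{a-b,b-c,a-c\}$ and $\{a-b,b+c,a+c\}$. So $r\le0,1,3,5$ for $k=4,5,6,7$.

\noindent
\textit{Case 3.} If $d=-a$, the other hyperplanes are among $b$ and $c$. The possible triples are $\{a,b,a-b\}$, $\{a,c,a+c\}$ and $\{b,c,b-c\}$. So $r=0,1,3$ for $k=4,5,6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
List $\Omega$ as $y_1,\dots,y_{2n+1}$ by weakly decreasing degree. By Lemma~\ref{lem:threshold}, an edge remains an edge when one endpoint is replaced by an earlier vertex different from the other endpoint. So there is a $k$ such that $y_1,\dots,y_{k+1}$ is a clique and every edge meets $\{y_1,\dots,y_k\}$.

The neighbours of $0$ are pairwise adjacent, by coconvexity. If $0=y_i$ with $i\le k$, then $y_{k+1}$ therefore has the same degree as $0$, and we exchange the two. Now $y_1,\dots,y_k$ are non-zero and no two are opposite. We extend them to a signed permutation $z_1,\dots,z_n$.

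The coefficient matrix of the $\theta_i$ is triangular, with determinant $\pm\prod_{\alpha\in S}\alpha$. By Saito's criterion it remains to check tangency. The derivation $\theta_i$ is tangent to every root, except possibly to $z_j+z_l$ with $j<l\le i$, and to $z_j-t$ with $j\le i$ and $t\in\{0,\pm z_{i+1},\dots,\pm z_n\}\setminus\Omega_i$.

Let $i\le k$. The roots $z_j+z_l$ lie in $C$. For $t$ as above, $z_i-t$ or $t-z_i$ lies in $C$. In the second case the edge $\{t,-z_i\}$ forces $t=y_l$ with $i<l\le k$. Then $\{z_i,-z_i\}$ would be an edge, which is absurd. So $z_i-t\in C$, and hence $z_j-t\in C$ for $j\le i$. Thus $\theta_i\in D(\A_S)$.

Let $i>k$. Then $\Omega_i=\{0,\pm z_{i+1},\dots,\pm z_n\}$, so $\prod_{t\in\Omega_i}(z-t)$ is an odd function of $z$. Hence $\theta_i$ is tangent to all roots.
\end{proof}

\end{document}
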